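\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The cluster value problem for $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the cluster value theorem for the algebra $H^\infty$ on the ball of $\ell_1$, and hence of every space $L_1(\mu)$, at every point of the closed bidual ball. For $1<p<\infty$, $p\ne2$, we show that the cluster value theorem fails, for both $A_u$ and $H^\infty$, at every point of the open ball of $L_p(0,1)$. Consequently it fails for the $\ell_1$ sum of the spaces $\ell_p^n$.
\end{abstract}

\maketitle

\section{Introduction}

The first cluster value theorem was proved for the unit disk by I.~J.~Schark \cite{IJS} in 1961, a year before Carleson proved the stronger corona theorem. The infinite dimensional theory began in 2012 with Aron, Carando, Gamelin, Lassalle and Maestre \cite{ACGLM}. For uniformly continuous analytic functions they obtained the theorem on the ball of Hilbert space, and at the origin of any space with a shrinking $1$-unconditional basis. For bounded analytic functions they obtained it on the ball of $c_0$, and Johnson and Ortega Castillo \cite{JO1} extended this to $C(K)$ with $K$ dispersed.

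In \cite[Theorem 2.4]{JO}, Johnson and Ortega Castillo proved the following reduction. If $Y_1\subset Y_2\subset\cdots$ are finite dimensional subspaces with dense union in $Y$, then the cluster value theorem for $(\sum Y_n)_1$ implies the cluster value theorem for $Y$. They deduced that the problems for $\ell_1$ and $L_1(0,1)$ are equivalent, without deciding either. They also asked \cite[Remark 2.5]{JO} whether $L_p$, $1<p\neq2<\infty$, satisfies the theorem at even one point of its ball.

\medskip

Here we settle these problems. The cluster value theorem holds for all bounded analytic functions on the balls of $\ell_1$ and $L_1(\mu)$ (Theorem \ref{positive}). For $1<p\ne2<\infty$ it fails, already for a polynomial, at every point of the open ball of $L_p(0,1)$ (Theorem \ref{negative}). Thus the hypothesis of the reduction theorem is true for $Y_n=\ell_1^n$ and false for $Y_n=\ell_p^n$.

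The second result conflicts with \cite[Theorem 1.1]{CGMS}, which asserts the cluster value theorem for uniformly continuous analytic functions whenever the dual space has the bounded approximation property. The argument there has a gap. In the proof of (ii)$\Rightarrow$(iii) of Lemma 2.2 of the arXiv version, the lower bound that (ii) requires on \emph{every} bounded set is checked on only one. We use nothing from \cite{CGMS}.

\medskip

We now fix the terminology. Let $B$ be the open unit ball of a complex Banach space $X$. Let $H$ be either the algebra $H^\infty(B)$ of bounded analytic functions on $B$ or its subalgebra $A_u(B)$ of uniformly continuous functions. For $z$ in the closed unit ball of $X^{**}$, the fiber $M_z$ consists of the characters of $H$ that agree with $z$ on $X^*$. The cluster set $Cl_B(f,z)$ consists of the limits of $f$ along nets in $B$ that converge weak$^*$ to $z$. By compactness $Cl_B(f,z)\subset\hat f(M_z)$, and the \emph{cluster value theorem holds at $z$} if there is equality for every $f\in H$.

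We say that $h$ has \emph{order $m$} if its Taylor terms of degree less than $m$ at the origin vanish. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Solution of the cluster value problem for $\ell_1$ and $L_1$}

In this section $B$ is the ball of $\ell_1(\Gamma)$, for an infinite set $\Gamma$. We will show that a high power of a function of high order can be cut off, with exponentially small error, outside a weak neighborhood. This takes the place of solving a $\bar\partial$ equation.

\medskip

The first lemma is a rough form of Lata\l a's moment estimate for Gaussian chaos \cite{La}, with control of the dependence on the degree. Step 1 uses Gaussian smoothing in the manner of Aden-Ali \cite{AA}, and Step 2 is the isoperimetric argument of Borell and Ledoux. We refer to \cite{Le} for the standard Gaussian facts. Below, $\gamma,\gamma',\gamma_1,\gamma_2,\dots$ are independent standard Gaussian vectors in $\mathbb R^n$, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm of a multilinear form.

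\begin{lm}\label{gauss}
Let $(\mathcal H,|\cdot|)$ be a finite dimensional complex Hilbert space, and let $m,N\ge2$ be integers. Let $E(v)=\sum_{l\ge0}T_l(v^l)/l!$, where the $T_l$ are symmetric $l$-linear forms such that, for some $C_0\ge1$,
\begin{equation}\label{mixed}
\|T_l(v^r,\cdot)\|_{HS}\le C_0^l\min(1,l/m)^{r/2}|v|^r\qquad(0\le r\le l).
\end{equation}
Let $v_0\in\mathcal H$ and $A:\ell_2^n\to\mathcal H$ satisfy $|v_0|\le2j$ and $\|A\|^2\le4j/N$, and put
$$W(\gamma)=\E_{\gamma'}E\big(v_0+A(\gamma+i\gamma')\big).$$
There is $C$, depending only on $C_0$, such that $\E|W|^N\le(Ce^{Cj^2/m})^N$ provided that
\begin{equation}\label{range}
C\le j\le m/C,\quad\text{and either }N\ge e^{Cj}\text{ or }\min(m,N)\ge j^{10}.
\end{equation}
\end{lm}

\begin{proof}
We have $\theta:=\|A\|\le1$. Put
$$Z_{a,r}(\gamma,v)=\E_{\gamma'}T_{a+r}\big(v^r,(A(\gamma+i\gamma'))^a\big),\qquad S_{a,r}(\gamma)=\sup_{|v|\le1}|Z_{a,r}(\gamma,v)|.$$
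If $y\in\mathbb R^n$ and $v=v_0+Ay$, then
\begin{equation}\label{expand}
W(\gamma+y)=\sum_{a,r\ge0}\frac{Z_{a,r}(\gamma,v)}{a!\,r!},
\end{equation}
and the terms with $a=0$ add up to $E(v)$. By \eqref{mixed}, $|E(v)|\le Ce^{C|v|^2/m}$.

\medskip

\textbf{Step 1} With $l=a+r$, we claim that
\begin{equation}\label{two}
\E S_{a,r}\le\sqrt{a!}\,\theta^aC_0^l\qquad\text{and}\qquad \E S_{a,r}\le(Cl)^{l/2}m^{(a-r)/2}.
\end{equation}
The variable $Z_{a,r}(\cdot,v)$ lies in the Wiener chaos of order $a$, and its $L_2$ norm $s(v)$ is at most $\sqrt{a!}\,\theta^a\|T_l(v^r,\cdot)\|_{HS}$. The first bound follows on replacing the supremum over $v$ by the Hilbert--Schmidt norm.

For the second, let $Y=Z_{a,r}/s$, with $Y=0$ where $s=0$. Let $\zeta$ be a standard complex Gaussian vector in $\mathcal H$, and let $|v|^2\le m$. The density of $v+\zeta$ with respect to the law of $\zeta$ has $L_{1+1/m}$ norm $e^{|v|^2/m}\le e$. Also $Z_{a,r}(\gamma,v)=\E_\zeta Z_{a,r}(\gamma,v+\zeta)$ by the mean value property. The Cauchy--Schwarz and H\"older inequalities give
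$$|Z_{a,r}(\gamma,v)|^2\le e\;\E s(v+\zeta)^2\,\big(\E_\zeta|Y(\gamma,\zeta)|^{2m+2}\big)^{1/(m+1)}.$$
The last factor does not depend on $v$, and its expectation is at most $(2m+1)^a$ by Jensen's inequality and hypercontractivity. Moreover, by \eqref{mixed},
$$\E s(v+\zeta)^2\le a!\sum_{k=0}^r\binom rk^2k!\,\|T_l(v^{r-k},\cdot)\|_{HS}^2\le(4C_0^2l)^l.$$
The second bound in \eqref{two} follows by homogeneity in $v$.

\medskip

\textbf{Step 2} Let $\rho=128C_0j$ and
$$X_1=\sum_{a\ge1,\,r\ge0}\frac{\rho^rS_{a,r}}{a!\,r!},\qquad X_2=\sum_{a,r\ge0}\frac{S_{a,r}}{a!\,(2C_0)^r}.$$
The first bound in \eqref{two} gives $\E X_2\le C$ and $\E X_1\le e^{C_0\rho}\sum_{a\ge1}(C_0\theta)^a$. The latter is at most $2$ under the first alternative in \eqref{range}. Under the second alternative, use the first bound for $r\le3a$ and the second for $r>3a$. This gives
$$\E X_1\le\sum_{a\ge1}4a\,(C_0^4\theta\rho^3)^a+\sum_{r\ge1}r\,(C\rho m^{-1/3})^r\le2$$
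for $j$ large.

Hence a closed set $\Omega=\{X_1\le C,\ X_2\le C\}$ has Gaussian measure at least $1/2$. By Gaussian concentration, $t=\operatorname{dist}(\gamma,\Omega)$ satisfies $\E e^{t^2/4}\le2$. Apply \eqref{expand} at the point of $\Omega$ nearest to $\gamma$. The corresponding $v$ has $|v|\le2j+2t\sqrt{j/N}$. If $|v|\le\rho$, then, because $j/m$ is small,
$$|W(\gamma)|\le Ce^{C|v|^2/m}\le Ce^{8Cj^2/m}e^{t^2/(4N)}.$$
If $|v|>\rho$, then $|v|\le4t\sqrt{j/N}$, and so
$$|W(\gamma)|\le Ce^{2C_0|v|}\le Ce^{2C_0|v|^2/\rho}\le Ce^{t^2/(4N)}.$$
Now raise to the power $N$ and integrate.
\end{proof}

Given functionals $L_1,\dots,L_d$ and scalars $a_1,\dots,a_d$ with $\sum_k(\|L_k\|+|a_k|)\le1$, write
$$S(x)=\sum_{k=1}^d|L_k(x)-a_k|^2,\qquad U(s)=\{x\in B:S(x)<s\}.$$
The next lemma provides an analytic substitute for $h^Ne^{\tau S}$.

\begin{lm}\label{key}
There is an absolute constant $C$ with the following property. Let $h\in H^\infty(B)$ have order $m$ and norm at most $1$, and assume \eqref{range}. Then there is an entire map $\tau\mapsto K_\tau\in H^\infty(B)$ such that $K_0=h^N$, each $K_\tau-h^N$ lies in the ideal generated by the $L_k-a_k$, and
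$$|K_\tau(x)|\le(Ce^{Cj^2/m})^N|e^{\tau S(x)}|\qquad(x\in B,\ |\tau|\le Nj).$$
\end{lm}

\begin{proof}
We begin in $\ell_1^n$, $n\ge2$. Let $\check h_k$ be the symmetric form of the $k$-th Taylor term of $h$. For $0\le l\le m$ consider the iterated Leibenson divisors, that is, the $l$-linear forms $D_l(x)=\sum_{k\ge m}\check h_k(x^{k-l},\cdot)$. Then $D_0=h$, and for $1\le l\le m$,
\begin{equation}\label{leib}
D_l(x)(x,\cdot)=D_{l-1}(x),\qquad D_l(x)=\int_0^1\frac{(1-t)^{l-1}}{(l-1)!}\,h^{(l)}(tx)\,dt.
\end{equation}
Put $F_x(v)=\sum_{l\le m}D_l(x)(v^l)/l!$. For $\beta\in\C^n$, let $A$ be a diagonal matrix whose entries satisfy $A_\nu^2=2\beta_\nu x_\nu/(N(N-1))$, and define
$$H_\beta(x)=\E\prod_{b=1}^NF_x(\xi_b),\qquad\xi_b=A(\gamma+i\gamma_b).$$
This is a polynomial in the $A_\nu$ that is even in each of them. So $H_\beta(x)$ is analytic in $x$, it is a polynomial in $\beta$ of degree at most $Nm$, and $H_0=h^N$. We claim that
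\begin{equation}\label{Hbeta}
|H_\beta(x)|\le(Ce^{Cj^2/m})^N\Big|\exp\sum_\nu\beta_\nu\bar x_\nu\Big|\qquad(\|x\|_1<1,\ \|\beta\|_\infty\le Nj).
\end{equation}
By dilation we may assume that $h$ is analytic near the closed ball. By the maximum principle on lines along which $\sum\beta_\nu\bar x_\nu$ is constant, it is enough to treat $\|x\|_1=1$. By continuity we may assume that no $x_\nu$ is zero.

\medskip

\textbf{Step 1} Give $\C^n$ the Hilbert norm $|v|^2=\sum|v_\nu|^2/|x_\nu|$. Then $\|v\|_1\le|v|$ and $|x|=1$. Let
$$\alpha(v)=\langle v,x\rangle=\sum v_\nu\bar x_\nu/|x_\nu|,\qquad v'=v-\alpha(v)x,$$
so that $|v'|\le|v|$ and $\|v'\|_1\le2\|v\|_1$. We check that $E=e^{-\alpha}F_x$ satisfies \eqref{mixed} with an absolute constant. Its Taylor forms are given by
\begin{equation}\label{Tl}
T_l(v^l)=\sum_{k\le\min(l,m)}\binom lk(-\alpha(v))^{l-k}D_k(x)(v^k).
\end{equation}
For $l\le m$ this equals $D_l(x)((v')^l)$, by \eqref{leib}.

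If $\|u\|_1\le(1-t)/4$, $v\perp x$ and $|v|^2\le(1-t)/16$, then
$$\|tx+v+u\|_1\le(t^2+|v|^2)^{1/2}+\|u\|_1\le1-(1-t)/2.$$
At such points $|h|\le e^{-m(1-t)/2}$, by the Schwarz lemma. Let $1\le r\le l\le m$ and $|v|\le1$. Cauchy's inequality and \eqref{leib} give, for arbitrary unit basis vectors,
\begin{align*}
|T_l(v^r,e_{\nu_1},\dots,e_{\nu_{l-r}})|&\le\frac{(8l)^l}{(l-1)!}\int_0^1(1-t)^{r/2-1}e^{-m(1-t)/2}\,dt\\
&\le C^l(l/m)^{r/2}.
\end{align*}
The vectors $|x_\nu|^{1/2}e_\nu$ form an orthonormal basis and $\sum|x_\nu|=1$. So this proves \eqref{mixed} for $1\le r\le l\le m$. The case $r=0$ follows from the displayed bound with $r=1$, since the Hilbert--Schmidt norm of a linear form is its norm.

Finally, $D_k(x)(v^k)=\sum_l\binom kl\alpha(v)^{k-l}T_l(v^l)$, so $\|D_k(x)\|_{HS}\le C^k$. Now \eqref{Tl} gives $\|T_l\|_{HS}\le C^l$ for all $l$, which implies \eqref{mixed} for $l>m$.

\medskip

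\textbf{Step 2} We have $\E\,\xi_b\xi_{b'}^{\mathsf T}=A^2$ if $b\ne b'$, and $\E\,\xi_b\xi_b^{\mathsf T}=0$. Thus $Z=\sum_b\alpha(\xi_b)$ satisfies
$$\tfrac12\E Z^2=\sum\beta_\nu\bar x_\nu,\qquad\E Z\xi_b=(2\beta_\nu|x_\nu|/N)_\nu=:v_0.$$
The Gaussian shift formula $\E e^Z\Psi(\xi)=e^{\E Z^2/2}\,\E\Psi(\xi+\E Z\xi)$ holds for entire $\Psi$ of exponential type. In the notation of Lemma \ref{gauss}, it yields
$$H_\beta(x)=\exp\Big(\sum\beta_\nu\bar x_\nu\Big)\,\E W^N.$$
Here $|v_0|\le2j$ and $\|A\|^2\le2j/(N-1)\le4j/N$, so \eqref{Hbeta} follows.

\medskip

\textbf{Step 3} For finitely supported $x\in B$, the value $H_\beta(x)$ does not depend on the finite set of coordinates in which it is computed. By \eqref{Hbeta} and the Schwarz lemma, $H_\beta$ extends to an element of $H^\infty(B)$ satisfying \eqref{Hbeta}.

Let $\ell_k\in\ell_\infty(\Gamma)$ represent $L_k$. For $u\in\C^d$ and $\beta=\sum u_k\bar\ell_k$, the function $H_\beta$ is a polynomial in $u$ with coefficients in $H^\infty(B)$ and constant term $h^N$. Define $K_\tau$ by substituting $u_k=\tau(L_k-a_k)$ in $H_\beta\exp(-\sum u_k\bar a_k)$. It has the stated properties.
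\end{proof}

The first alternative in \eqref{range} gives a maximum principle on each fiber. The number $R$ in the proof is the radius function of Aron, Cole and Gamelin \cite{ACG}.

\begin{lm}\label{max}
Let $\phi\in M_z$ be a character of $H^\infty(B)$, and let $V$ be a weak$^*$ neighborhood of $z$. Then $|\phi(g)|\le\sup_{V\cap B}|g|$ for every $g\in H^\infty(B)$.
\end{lm}

\begin{proof}
Let $b_m$ be the norm of $\phi$ on the functions of order $m$. Suppose first that $\limsup b_m^{1/m}=1$. Choose $L_k$, $a_k=z(L_k)$ and $s>0$ with $U(s)\subset V$. Given a small $\epsilon>0$, take $m\ge\epsilon^{-2}$ and $h$ of order $m$ with $\|h\|\le1$ and $|\phi(h)|\ge e^{-\epsilon^2m}$. Use Lemma \ref{key} with $j=\epsilon m$ and $N$ large, and put $J=Nj$. Since $\phi(K_{-J})=\phi(h)^N$, applying $\phi$ to $g^nK_{-J}$ gives
$$|\phi(g)|^ne^{-\epsilon J}\le e^{C\epsilon J}\max\Big(\sup_{V\cap B}|g|^n,\ \|g\|^ne^{-sJ}\Big).$$
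Take $n=\lfloor\sqrt\epsilon J\rfloor$, extract $n$-th roots, and let $N\to\infty$ and then $\epsilon\to0$.

Suppose now that $\limsup b_m^{1/m}<1$. Let $g_k$ be the Taylor terms of $g$. Since $\|g-\sum_{k<m}g_k\|\le(m+1)\|g\|$, we have $\phi(g)=\sum\phi(g_k)$. Let $\phi_k$ be the restriction of $\phi$ to the $k$-homogeneous polynomials, and let $R=\limsup\|\phi_k\|^{1/k}<1$.

If $R=0$, multiplicativity forces $\phi$ to be evaluation at $0$, and there is nothing to prove. Otherwise let $\phi'$ be a cluster point, as $t\uparrow1$, of the characters $g\mapsto\sum(t/R)^k\phi(g_k)$. Then $\phi'\in M_{z/R}$ falls under the first case, and $\phi(g)=\phi'(g(R\,\cdot))$. The conclusion follows.
\end{proof}

The second alternative in \eqref{range} gives the cutoff.

\begin{lm}\label{cut}
Let $\lambda$ be a sufficiently large integer, let $m,N\ge\lambda^{100}$, and let $0<s\le1$. If $h$ has order $m$ and $\|h\|\le1$, then there is $H\in H^\infty(B)$ with $\|H\|\le C^N$ such that
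$$|H-h^N|\le e^{-\lambda N}\text{ on }U(s-1/\lambda),\qquad|H|\le e^{-\lambda N}\text{ on }B\setminus U(s).$$
Here $C$ and the lower bound for $\lambda$ are absolute.
\end{lm}

\begin{proof}
Use Lemma \ref{key} with $j=2\lambda^8$, and put $D=\lambda^4N$ and $\rho=\lambda^{-4}$. For a polynomial $\chi$ of degree at most $D$, Leibniz's rule gives
$$\chi(\partial_\tau)K_\tau\big|_{\tau=0}=\sum_{k\le D}\frac{\chi^{(k)}(S)}{k!}\,\partial_\tau^k(e^{-\tau S}K_\tau)\big|_{\tau=0}.$$
Since $D/(Nj\rho)=1/2$, Cauchy's inequalities bound its modulus at $x$ by
\begin{equation}\label{symbol}
2C^N\max\{|\chi(u)|:|u-S(x)|\le\rho\}.
\end{equation}
Let $H$ be the function obtained from
$$\chi(u)=\sum_{k\le s_0D}\binom Dku^k(1-u)^{D-k},\qquad s_0=s-\frac1{2\lambda}.$$
If $|u-S(x)|\le\rho$, then $(|u|+|1-u|)^D\le e^{2N}$, and $|u|/(|u|+|1-u|)$ is within $3\rho$ of $S(x)$. So $|\chi(u)|\le e^{2N}$. By Hoeffding's inequality, $e^{2N-2\lambda^2N/9}$ bounds $|\chi(u)|$ when $S(x)\ge s$, and bounds $|1-\chi(u)|$ when $S(x)<s-1/\lambda$. Apply \eqref{symbol} to $\chi$ and to $1-\chi$.
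\end{proof}

Next we measure the cost of inverting a function locally. Fix $\delta,s_*\in(0,1)$. Call $g\in H^\infty(B)$ \emph{admissible} if $\|g\|\le1/2$ and $|g|\ge\delta$ on $U(s_*)$. For $s\le s_*$, let $\kappa(g,N,s)$ be the infimum of the numbers $\kappa\ge1$ such that, for every $n\ge N$, some $G\in H^\infty(B)$ satisfies
$$\|G\|\le e^{\kappa n},\qquad|1-g^nG|\le2^{-n}\text{ on }U(s).$$
This quantity decreases with $N$ and increases with $s$.

\begin{lm}\label{steps}
There are an integer $q\ge2$ and a constant $C$, depending only on $\delta$, such that the following hold for admissible $g$ and $g_0$.
\begin{enumerate}
\item[(a)] If $\|g-g_0\|\le\delta^2/32$, then $\kappa(g,N,s)\le4\kappa(g_0,N,s)$.
\item[(b)] Suppose that $g-g_0$ has order $m$, that $m,N\ge\lambda^{100}$ for an integer $\lambda$, and that $\kappa(g,qN,s)$ and $\kappa(g_0,qN,s)$ are at most $\lambda/C$. Then
$$\kappa(g,N,s-1/\lambda)\le C\kappa(g_0,qN,s).$$
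\end{enumerate}
\end{lm}

\begin{proof}
Let $h=g_0-g$ and $n\ge N$. By the binomial theorem,
$$g_0^{2n}=g^nP_1+h^nP_2,\qquad\|P_1\|,\|P_2\|\le4^n.$$

(a) Suppose $|1-g_0^{2n}G_0|\le4^{-n}$ on $U(s)$. There $|G_0|\le2\delta^{-2n}$, and so
$$|1-g^nP_1G_0|\le4^{-n}+2\cdot8^{-n}\le2^{-n}.$$

(b) Take the functions provided by the definition at the exponent $qn$, and multiply them by powers of $g_0$ and $g$. We obtain $G_0$ and $G_1$ with
$$\log\|G_0\|\le2qn\,\kappa(g_0,qN,s),\qquad\log\|G_1\|\le2qn\,\kappa(g,qN,s),$$
such that $|1-g_0^{2n}G_0|$ and $|1-g^nG_1|$ are at most $2^{-qn}$ on $U(s)$. In particular $|G_0|,|G_1|\le2\delta^{-2n}$ there. Let $H$ be the cutoff of $h^n$ from Lemma \ref{cut}, and set
$$G=P_1G_0+HP_2G_0G_1.$$
Then
$$1-g^nG=(1-g_0^{2n}G_0)+P_2G_0\big[h^n(1-g^nG_1)+(h^n-H)g^nG_1\big].$$
This has modulus at most $2^{-n}$ on $U(s-1/\lambda)$ if $q$ and $\lambda$ are large in terms of $\delta$. The second term of $G$ is at most $C^n$ on $U(s)$. Off $U(s)$ it is at most $e^{-\lambda n}4^n\|G_0\|\|G_1\|\le1$. Hence $\|G\|\le4^n\|G_0\|+C^n$.
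\end{proof}

\begin{thm}\label{positive}
Let $X$ be $\ell_1$, $L_1(0,1)$, or any space $L_1(\mu)$. Then $H^\infty(B_X)$ and $A_u(B_X)$ satisfy the cluster value theorem at every point of the closed unit ball of $X^{**}$.
\end{thm}

\begin{proof}
A character of $A_u$ extends to $H^\infty$: compose it with the dilations and take a cluster point. So we need only consider $H^\infty$. The space $L_1(\mu)$ is the closure of a directed union of isometric copies of spaces $\ell_1^n$. By the reduction theorem of \cite{JO}, which also holds for directed families \cite[Remark 2.6]{JO}, we may take $X=\ell_1(\Gamma)$.

Let $f\in H^\infty(B)$ and $0\notin Cl_B(f,z)$. We must show that $\hat f$ has no zero on $M_z$. Normalize so that $\|f\|\le1/4$, and write $f_t(x)=f(tx)$. There are $L_k$, $a_k=z(L_k)$, $\delta$ and $s_*$ such that $|f_t|\ge2\delta$ on $U(s_*)$ for all $t$ close to $1$. Only such $t$ are used below. Constants may depend on these data, but not on $t$. Put $s_1=s_*/(8d)$.

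\medskip

\textbf{Step 1} We show that $\lim_N\kappa(f_t,N,s_1)\le C$ for each $t<1$.

Let $\mathcal B$ be the uniform closure of the restrictions of $H^\infty(B)$ to $U(s_*)$. This set is convex, and by Goldstine's theorem it contains a point $x_0$. The functions $f_t(x_0+u(x-x_0))$, $0\le u\le1$, form a continuous path in $\mathcal B$ from a constant to $f_t$. All of them have modulus at least $\delta$ on $U(s_*)$. By finitely many uses of the Neumann series, $1/f_t\in\mathcal B$.

By Lemma \ref{max}, every character $\phi$ with $\sum|\phi(L_k)-a_k|^2<s_*$ defines a character of $\mathcal B$. It therefore satisfies $|\phi(f_t)|\ge\delta$.

Now we add variables, as in Oka's proof of the Oka--Weil theorem. Consider the Banach algebra of power series $\sum G_\alpha v^\alpha$ in $v\in\C^d$, with $G_\alpha\in H^\infty(B)$ and norm $\sum\|G_\alpha\|$. Divide it by the closed ideal generated by the elements $L_k-a_k-2\sqrt{s_1}\,v_k$. A character of the quotient restricts to a character $\phi$ as above. So $f_t$ is invertible in the quotient, and its inverse has spectral radius at most $1/\delta$.

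For large $n$, therefore, $f_t^{-n}$ has a representative of norm at most $(2/\delta)^n$. Truncate it at degree $n\log_2(4/\delta)$ and substitute $v_k=(L_k-a_k)/(2\sqrt{s_1})$. Since $|v_k|\le1/2$ on $U(s_1)$, the resulting $G$ satisfies $|1-f_t^nG|\le2^{-n}$ there. Also $\|G\|\le C^n$.

\medskip

\textbf{Step 2} Let $F_k=f_t$ with $t=1-q^{-k}$. Since $\|\partial_tf_t\|\le1/(1-t)$, a bounded number of applications of Lemma \ref{steps}(a) gives
\begin{equation}\label{up}
\kappa(F_{k+1},N,s)\le C\kappa(F_k,N,s).
\end{equation}

Let $K\ge k$ and $m=\lceil q^{k/3}\rceil$. The Taylor terms of $F_K-F_k$ of degree less than $m$ have total norm at most $m^2q^{-k}$. For large $k$, adding them to $F_k$ gives an admissible $g_0$ within $\delta^2/32$ of $F_k$, and $F_K-g_0$ has order $m$. Fix an integer $b\ge1$, and apply both parts of Lemma \ref{steps}, with $\lambda=k^{b+2}$. We find $C_1\ge1$, independent of $b$, such that for all large $k$, all $K\ge k$ and all $N\ge q^k$,
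\begin{equation}\label{down}
\begin{gathered}
\text{if }\kappa(F_K,qN,s)\le k^{b+1}\text{ and }\kappa(F_k,qN,s)\le k^{b+1},\\
\text{then }\kappa(F_K,N,s-k^{-2})\le C_1\kappa(F_k,qN,s).
\end{gathered}
\end{equation}
Choose $b$ with $C_1(2/3)^b\le1$. Then choose $k_0$ large, so that in particular \eqref{down} holds for $k\ge k_0$ and $\sum_{k\ge k_0}k^{-2}\le s_1/4$.

\medskip

\textbf{Step 3} By Step 1 there is $N_0$ with $\kappa(F_K,N_0,s_1)\le K^b$ for $k_0\le K\le2k_0$. Put $N_K=N_0q^K$. Let $\sigma_K=s_1$ for $K\le2k_0$, and let $\sigma_K=\sigma_{K-1}-\lceil K/2\rceil^{-2}$ afterwards. We claim that $\kappa(F_K,N_K,\sigma_K)\le K^b$ for all $K\ge k_0$.

Argue by induction, with $K>2k_0$ and $k=\lceil K/2\rceil$. By \eqref{up} and monotonicity,
$$\kappa(F_K,qN_K,\sigma_{K-1})\le CK^b\le k^{b+1},\qquad\kappa(F_k,qN_K,\sigma_{K-1})\le k^b.$$
So \eqref{down} gives $\kappa(F_K,N_K,\sigma_K)\le C_1k^b\le K^b$. Since $\sigma_K\ge s_1/2$, we have proved
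\begin{equation}\label{poly}
\kappa(F_K,N_K,s_1/2)\le K^b\qquad(K\ge k_0).
\end{equation}

\medskip

\textbf{Step 4} Fix $K$. We claim that
$$\kappa\Big(F_K,\ N_k,\ \frac{s_1}2-\sum_{l=k}^{K-1}l^{-2}\Big)\le C_1k^b\qquad(k_0\le k\le K).$$
For $k=K$ this follows from \eqref{poly}. The passage from $k+1$ to $k$ is \eqref{down} together with \eqref{poly} for $F_k$, since $qN_k=N_{k+1}$ and $C_1(k+1)^b\le k^{b+1}$.

Take $k=k_0$ and $n=N_{k_0}$. We obtain functions $G_K$, bounded independently of $K$, with $|1-F_K^nG_K|\le1/2$ on $U(s_1/4)$. Their pointwise limit $G$ along a free ultrafilter belongs to $H^\infty(B)$, and $|1-f^nG|\le1/2$ on $U(s_1/4)$. By Lemma \ref{max}, every $\phi\in M_z$ satisfies $|1-\phi(f)^n\phi(G)|\le1/2$. Hence $\phi(f)\ne0$.
\end{proof}

\section{Failure of the cluster value theorem for $L_p$}

We first construct a counterexample in Hilbert space, with a quadratic form in place of a linear functional. We then use the norm of $L_p$ to tie this quadratic form to a linear functional.

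On $\C^n$ put $\langle y,y'\rangle=\frac1n\sum y_\nu\bar y_\nu'$, $|y|^2=\langle y,y\rangle$ and $Q(y)=\frac1n\sum y_\nu^2$. Let
$$\Sigma_n=\{\zeta s:|\zeta|=1,\ s\in\{\pm1\}^n\}.$$
For an infinite set $\mathcal N\subset\mathbb N$, let $\mathcal A$ be the algebra of uniformly bounded sequences $F=(F_n)_{n\in\mathcal N}$, with $F_n$ analytic on $\{y\in\C^n:|y|<2\}$. Give it the seminorm $\|F\|_*=\limsup_n\max_{\Sigma_n}|F_n|$.

The second moment computation in the next proof is adapted from work on the spiked tensor model \cite{PWB,KWB}.

\begin{lm}\label{random}
For every large $m$ there are an infinite set $\mathcal N$, $2m$-homogeneous polynomials $h_n$ on $\C^n$, and a character $\psi$ of $\mathcal A$ dominated by $\|\cdot\|_*$, such that $\psi(Q)=1/2$, $|\psi((h_n))|\ge c/\log m$, and
\begin{equation}\label{hn}
|h_n(y)|\le|y|^{2m}\Big(2\Big|\frac{Q(y)}{|y|^2}-\frac12\Big|+\frac6{\sqrt m}\Big)\qquad(y\ne0).
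\end{equation}
\end{lm}

\begin{proof}
\textbf{Step 1} Let $G(y)=n^{-m/2}\sum\gamma_{\nu_1\dots\nu_m}y_{\nu_1}\cdots y_{\nu_m}$, with independent standard complex Gaussian coefficients. Then $\E G(y)\overline{G(y')}=\langle y,y'\rangle^m$. A union bound over a $1/(6m)$-net shows that $|G|\le C_0\sqrt{n\log m}$ on the unit ball, with probability tending to $1$.

Let $\mu_n$ be the measure on $\{\pm1\}^n\times\mathbb T$ whose density with respect to Haar probability is
$$\ell(s,\omega)=\exp\Big(\frac{\sqrt n}2\Re(\bar\omega G(s))-\frac n{16}\Big).$$
Writing $R=\langle s,s'\rangle$ and $t=nR^m/8$, we have
$$\E\ell=1,\qquad\E\,\ell(s,\omega)\ell(s',\omega')=e^{t\Re(\bar\omega\omega')},\qquad\E\int\Big|\frac{G(s)}{\sqrt n}-\frac\omega4\Big|^2d\mu_n=\frac1n.$$
The mean of $e^{nR^2/3}$ over $s,s'$ is at most $\sqrt3$. It follows that the mass of $\mu_n$ tends to $1$ in $L_2$.

For $k\in\mathbb Z$ let $\ell_k(s)=\int\ell(s,\omega)\bar\omega^kd\omega$. The kernel $\E\ell_k(s)\overline{\ell_k(s')}$ is bounded by $|t|^{|k|}e^{|t|}$, so its $L_2$ norm is $O(n^{-(m-2)|k|/2})$. The projection $\pi_j$ onto Walsh degree at most $j$ has Hilbert--Schmidt norm at most $(n+1)^{j/2}$. Hence
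$$\E\|\pi_j\ell_k\|_2^2\to0\qquad\text{whenever }j<(m-2)|k|.$$
Choose $\mathcal N$ and realizations of $G$ for which the bound on $G$ holds and these countably many convergences take place. Put $g_n=G/(C_0\sqrt{n\log m})$ and $\lambda=1/(4C_0\sqrt{\log m})$.

\medskip

\textbf{Step 2} For $F\in\mathcal A$, with Taylor terms $F_{n,j}$, let
$$c_{j,k}=\lim_n\int F_{n,j}(s)\bar\omega^k\,d\mu_n,$$
where the limit is taken along a free ultrafilter. Then $|c_{j,k}|\le C2^{-j}$, and $c_{j,k}=0$ for $j<(m-2)|k|$. So $\tilde F(\zeta,\omega)=\sum c_{j,k}\zeta^j\omega^k$ converges absolutely on $\mathbb T^2$. For $\varphi\in C(\mathbb T)$,
$$\lim_n\int F_n(\zeta s)\varphi(\omega)\,d\mu_n=\int\tilde F(\zeta,\omega)\varphi(\omega)\,d\omega.$$
Since $\tilde1=1$, this gives $|\tilde F|\le\|F\|_*$. It also gives $\widetilde{QF}=\zeta^2\tilde F$ and $\widetilde{gF}=\lambda\zeta^m\omega\tilde F$.

The function $\tilde F(\zeta,\zeta^{2-m})$ has no negative frequencies. Let $\Lambda(F)$ be the value of its analytic extension at $\zeta=2^{-1/2}$. Then
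$$|\Lambda(F)|\le\|F\|_*,\quad\Lambda(1)=1,\quad\Lambda(QF)=\tfrac12\Lambda(F),\quad\Lambda(gF)=\tfrac\lambda2\Lambda(F).$$
So $Q-1/2$ and $g-\lambda/2$ generate a proper ideal in the completion of $(\mathcal A,\|\cdot\|_*)$. Let $\psi$ be a character that annihilates this ideal.

\medskip

\textbf{Step 3} Put $Dg_n=\frac nm\nabla g_n$, and let $|y|=1$. For a unit vector $v\perp y$, Cauchy's inequality at radius $m^{-1/2}$ gives $|g_n'(y)v|\le\sqrt{em}$. Together with Euler's identity, this shows that $|Dg_n(y)-g_n(y)\bar y|\le2/\sqrt m$. Therefore
$$h_n=Q\cdot Q(Dg_n)-g_n^2/4$$
differs from $g_n^2(|Q|^2-1/4)$ by at most $6/\sqrt m$ on the unit sphere. This proves \eqref{hn}. Since $|Q|=1$ on $\Sigma_n$, it also proves that
$$|\psi((h_n))|\ge\tfrac3{16}\lambda^2-6/\sqrt m\ge c/\log m.\qedhere$$
\end{proof}

From now on fix $1<p<\infty$, $p\ne2$. Constants depend only on $p$. Put
$$r=p/2,\qquad b=r(1-r)/4,\qquad s=\min(p,3/2).$$
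Let $w,\gamma_1,\dots,\gamma_n$ be independent variables on $(0,1)$, with $w$ uniform on $\mathbb T$ and the $\gamma_\nu$ standard real Gaussians. Put $G_y=n^{-1/2}\sum y_\nu\gamma_\nu$, and define $\Pi F\in\C^n$ by $\langle\Pi F,y\rangle=\E F\overline{G_y}$. For a small $\epsilon>0$, and with $V=wG_y$, set
\begin{align*}
Z&=V-\tfrac r2V^2-\tfrac{1-r}4\epsilon^2w^2,\qquad X_y=e^Z,\\
J_y&=(r-1)V-\tfrac{r-1}2V^2+\tfrac{(r-1)^2}4\epsilon^2w^2-b\epsilon^2\bar w^2.
\end{align*}
Let $\delta=|y|+\epsilon$. In any fixed $L_t$ with $t<\infty$, Taylor's formula gives, for small $\delta$,
\begin{gather}
e^{rZ}=1+rV-b\epsilon^2w^2+O(\delta^3),\notag\\
X_y^*:=|X_y|^{p-2}\bar X_y=e^{(r-1)Z}\,\overline{e^{rZ}}=1+r\bar V+r(r-1)|G_y|^2+J_y+O(\delta^3).\label{dual}
\end{gather}
The first remainder involves only the powers $w^k$ with $k\ge3$. Hence
\begin{equation}\label{normX}
\|X_y\|_p^p=1+r^2|y|^2+b^2\epsilon^4+O(\delta^6).
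\end{equation}
Expanding $X_y$ in powers of $w$ also gives
\begin{equation}\label{momX}
\E X_y=1,\quad\Pi(\bar wX_y)=\Pi(X_yG_y)=y,\quad\E\bar w^2X_y=\tfrac{1-r}2\big(Q(y)-\tfrac12\epsilon^2\big).
\end{equation}

To each $\xi\in L_p$ with $\E\xi=1$ we associate $\Delta=\log\|\xi\|_p$, $y=\Pi(\bar w\xi)$, and
$$Y=y+(r-1)\big(\Pi(\xi G_y)-y\big),\qquad W=\E\xi J_y+b\epsilon^2\tfrac{1-r}2\big(Q(y)-\tfrac12\epsilon^2\big).$$
Thus $Y$ and $W$ are polynomials in $\xi$ of degrees at most $2$ and $3$, and they satisfy $|Y|\le Ce^{2\Delta}$ and $|W|\le Ce^{3\Delta}$.

\begin{lm}\label{local}
There is $\Delta_0>0$ such that, if $\Delta,\epsilon\le\Delta_0$ and $\kappa=\|\xi-X_y\|_s$, then
\begin{gather}
\delta^2+\kappa^2\le C(\Delta+\epsilon^2),\qquad|W|\le C\delta\kappa,\qquad|Y-y|\le C|y|\kappa,\label{small}\\
\Delta\ge\tfrac1p\log(1+r^2|Y|^2+b^2\epsilon^4)+\Re W+c\kappa^2-C\delta^6.\label{main}
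\end{gather}
If moreover $\E\bar w^2\xi=0$, then $|Q(Y)-\epsilon^2/2|\le C\kappa$.
\end{lm}

\begin{proof}
We use the standard scalar inequality
$$|X+k|^p\ge|X|^p+p\Re(|X|^{p-2}\bar Xk)+c(|X|+|k|)^{p-2}|k|^2.$$
For random variables, H\"older's inequality gives
$$\|k\|_s^2\le\E\big[(|X|+|k|)^{p-2}|k|^2\big]\,\big\|(|X|+|k|)^{2-p}\big\|_{s/(2-s)}.$$
Take $k=\xi-X$, where $X=1$, or $X=X_y$ with $\delta$ small. The last factor is then bounded. For $p<2$ this is because $(2-p)s/(2-s)\le p$, and for $p>2$ because $X$ has bounded negative moments. The choice $X=1$ gives $\|\xi-1\|_s^2\le C\Delta$, and hence the first part of \eqref{small}.

Now let $k=\xi-X_y$ and $u=\Pi(kG_y)$, so that $|u|\le C|y|\kappa$. By \eqref{momX},
$$\E k=\E k\bar V=0,\qquad W=\E kJ_y,\qquad Y=y+(r-1)u.$$
This gives the rest of \eqref{small}. By \eqref{dual},
$$\E X_y^*k=r(r-1)\langle u,y\rangle+W+O(\delta^3\kappa).$$
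Insert this and \eqref{normX} in the integrated scalar inequality, and complete the square. After absorbing the terms $\delta^3\kappa$ and $\delta^2\kappa^2$, we get
$$\|\xi\|_p^p\ge1+r^2|Y|^2+b^2\epsilon^4+p\Re W+c\kappa^2-C\delta^6.$$
Taking logarithms introduces an error $O(\delta^3\kappa+\delta^2\kappa^2+\kappa^4+\delta^6)$, which is absorbed in the same way. This proves \eqref{main}.

Finally, if $\E\bar w^2\xi=0$, then $|\E\bar w^2X_y|\le\kappa$. The last assertion follows from \eqref{momX} and \eqref{small}, since $r\ne1$.
\end{proof}

We want to use $e^W$ as a weight, and we need a polynomial to replace it.

\begin{lm}\label{Phi}
For each $c>0$ there is a polynomial $\Phi$ with $\Phi(0)=\Phi'(0)=1$ and $|\Phi(u)|\le\exp((\Re u)_++c|u|)$ on $\C$.
\end{lm}

\begin{proof}
Consider the Banach space of entire functions with norm
$$\sup_u|F(u)|e^{-(\Re u)_+-c|u|/2}.$$
In this space $e^{tu}$ depends analytically on $t$ in the region $\operatorname{dist}(t,[0,1])<c/2$. It lies in the closure of the polynomials for $|t|<c/2$, and hence throughout that region. The same is then true of $(e^u-1-u)/u^2=\int_0^1(1-t)e^{tu}dt$. Choose a polynomial $\pi$ within $c^2/8$ of this function, and let $\Phi=1+u+u^2\pi$. The bound follows from $c^2|u|^2/8\le e^{c|u|/2}-1$.
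\end{proof}

\begin{thm}\label{negative}
Let $1<p<\infty$, $p\ne2$, and let $z$ be any point of the open unit ball $B$ of $L_p(0,1)$. There are a continuous polynomial $f$ and a character $\phi\in M_z$ of $H^\infty(B)$ such that
$$|\phi(f)|>\max\{|\zeta|:\zeta\in Cl_B(f,z)\}.$$
Hence the cluster value theorem fails at $z$ for both $A_u(B)$ and $H^\infty(B)$.
\end{thm}

\begin{proof}
\textbf{Step 1} We define one polynomial for each $n$. Decrease $\Delta_0$ if necessary. For $\Delta\le\Delta_0$, Lemma \ref{local} shows that both $\Delta$ and $\Delta-\Re W$ are at least $c|W|-C\epsilon^2$. So Lemma \ref{Phi}, used with a smaller constant, gives $\Phi$ such that
\begin{equation}\label{global}
\tfrac1q\log|\Phi(qW)|\le(1-c)\Delta+C\epsilon^2
\end{equation}
for $\Delta\le\Delta_0$ and every $q\ge1$. Since $|W|\le Ce^{3\Delta}$, we can fix an integer $q\ge6\deg\Phi$ for which \eqref{global} also holds when $\Delta>\Delta_0$.

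Let $m$ be large, and let $M$ be the least multiple of $q$ above $m^{3/2}$. Determine the small number $\epsilon$ by
$$\eta:=\frac{pm}M=\frac{r^2\epsilon^2}\rho,\qquad\rho=1+r^2\epsilon^2+b^2\epsilon^4.$$
Thus $\epsilon^2$ is of order $m^{-1/2}$, and $M\epsilon^6\le C$. For $x\in L_p$ put $\alpha=\E w^2x$ and $\xi=w^2x/\alpha$. With $h_n$ from Lemma \ref{random}, define
$$P_n(x)=\rho^{M/p}\,\alpha^M\,\Phi(qW)^{M/q}\,h_n(Y/\epsilon).$$
The last two factors have total degree at most $M/2+4m<M$ in $\xi$. So $P_n$ is an $M$-homogeneous polynomial, and it vanishes when $\alpha=0$.

\medskip

\textbf{Step 2} We estimate $P_n(x)$ for $\|x\|_p=1$, where $|\alpha|=e^{-\Delta}$. Let $\Delta_1>0$ be a sufficiently small constant, and suppose first that $\Delta\le\Delta_1$. Then
$$\tfrac1q\log|\Phi(qW)|\le\Re W+C\delta^2\kappa^2.$$
Put $\tau=|Y|^2/\epsilon^2$. We may assume $\tau>0$. By \eqref{main} and \eqref{hn},
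$$|P_n(x)|\le C\Big(\Big|\frac{Q(Y)}{|Y|^2}-\frac12\Big|+\frac1{\sqrt m}\Big)\exp\big(m\varphi(\tau)-cM\kappa^2+CM\delta^6\big),$$
where $\varphi(\tau)=\log\tau-\eta^{-1}\log(1+\eta(\tau-1))$. Since $\eta$ and $\eta\tau$ are small, differentiation gives
$$\varphi(\tau)\le-c\min(|\tau-1|,|\tau-1|^2).$$
If $\tau\le2$, then $M\delta^6\le C$. If $\tau>2$, then $M\delta^6\le Cm\tau\delta^4$, which is absorbed by $m\varphi(\tau)$. Hence $|P_n(x)|\le C$.

If in addition $\E x=0$, then $\E\bar w^2\xi=0$, and Lemma \ref{local} gives
$$\big|Q(Y)/|Y|^2-\tfrac12\big|\le C(\kappa/\epsilon^2+|\tau-1|).$$
In that case
$$|P_n(x)|\le C(M\epsilon^4)^{-1/2}+Cm^{-1/2}\le Cm^{-1/4}.$$

Suppose now that $\Delta>\Delta_1$. By \eqref{global}, for large $m$,
$$|P_n(x)|\le e^{Cm-cM\Delta}(Ce^{2\Delta}/\epsilon)^{2m}\le|\alpha|^{cM/2}.$$

\medskip

\textbf{Step 3} Use independent families of random variables for the different $n\in\mathcal N$. Write $w_n$ and $\alpha_n$ for the corresponding objects, and $\mathcal F_n$ for the $\sigma$-algebra generated by the $n$-th family. The functions $w_n^2$ are unimodular and orthonormal. By the Bessel and Hausdorff--Young inequalities, $\sum|\alpha_n(x)|^t\le1$ on the unit sphere, where $t=\max(2,p/(p-1))$.

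Thus, for each $x$, only a bounded number of indices fall under the first case of Step 2, and the others contribute at most $e^{-cM}$ in total. So $P=\sum P_n$ is a continuous $M$-homogeneous polynomial, and
\begin{equation}\label{slice}
|P(x)|\le Cm^{-1/4}\qquad\text{if }\|x\|_p\le1\text{ and }\E x=0.
\end{equation}

Using the $n$-th family, define
$$\Psi_n(y)=(\rho+C\epsilon^6)^{-1/p}\,\bar w_n^2X_{\epsilon y}\qquad(|y|<2).$$
These maps are analytic and uniformly bounded. By \eqref{normX}, $C$ can be chosen so that $\|\Psi_n\|_p\le1$ on $\Sigma_n$. So $\phi_0(F)=\psi((F\circ\Psi_n))$ is a character of the algebra of polynomials that is dominated by the supremum over $B$. It extends to $A_u(B)$.

At $x=\Psi_n(y)$ we have $\xi=X_{\epsilon y}$, $W=0$ and $Y=\epsilon y$, while $\alpha_{n'}(x)=0$ for $n'\ne n$. Therefore
$$|\phi_0(P)|=(1+C\epsilon^6/\rho)^{-M/p}|\psi((h_n))|\ge c/\log m.$$
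Fix $m$ so large that this exceeds the bound in \eqref{slice}.

If $x^*\in L_p^*$, then $\E(x^*|\mathcal F_n)\to\E x^*$ in norm, by independence. By \eqref{momX}, $\E\Psi_n(y)$ is a fixed multiple of $Q(y)-1/2$. Hence $\phi_0(x^*)=0$, that is, $\phi_0\in M_0$.

\medskip

\textbf{Step 4} We move the example to $z$. By uniform continuity there is $t<1$ such that, whenever $\|e\|_p<1-t$,
$$|\phi_0(P(e+t\,\cdot))|>\sigma:=\sup\{|P(v)|:\|v\|_p\le1,\ |\E v|\le1-t\}.$$
Let $I\subset(0,1)$ be an interval, and let $T$ be a linear isometry of $L_p(0,1)$ onto $L_p(I)$. Put
$$R=(1-\|z1_{I^c}\|_p^p)^{1/p},\qquad e=T^{-1}(z1_I)/R,\qquad f(x)=P\big(T^{-1}(x1_I)/R\big).$$
Take $I$ so short that $\|e\|_p<1-t$. The map $v\mapsto z+tRTv$ then sends $B$ into a ball of radius less than $1$ about the origin. So $\phi(F)=\phi_0(F(z+tRT\,\cdot))$ is a character of $H^\infty(B)$ in $M_z$, and $|\phi(f)|>\sigma$.

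On the other hand, let a net $(x_\beta)$ in $B$ converge weakly to $z$. By weak lower semicontinuity of the norm of $L_p(I^c)$, we have $\limsup\|x_\beta1_I\|_p\le R$. Also $\E T^{-1}(x_\beta1_I)/R\to\E e$. Hence $\limsup|f(x_\beta)|\le\sigma$.
\end{proof}

\begin{re}
The space $L_p(0,1)$ is the closure of an increasing union of isometric copies of the spaces $\ell_p^n$. So by Theorem \ref{negative} and \cite[Theorem 2.4]{JO}, the space $(\sum_n\ell_p^n)_1$ fails the cluster value theorem for both algebras when $1<p\ne2<\infty$. The proof in \cite{JO} carries the fiber over $0$ into the fiber over $0$, so the failure occurs at the origin. This space has a $1$-unconditional basis. Thus the word ``shrinking'' cannot be removed from the theorem of \cite{ACGLM} quoted in the introduction.
\end{re}

\begin{re}
The exclusion of $p=1$ and $p=2$ from Theorem \ref{negative} is necessary, by Theorem \ref{positive} and \cite{ACGLM} respectively. Our arguments do not decide the cluster value problem for $(\sum_n\ell_2^n)_1$. Nor do they decide it for $H^\infty$ at points of the unit sphere of $L_p$, $1<p\ne2<\infty$.
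\end{re}

\begin{thebibliography}{99}

\bibitem{AA} I.~Aden-Ali, \emph{On the injective norm of sums of random tensors and the moments of Gaussian chaoses}, preprint (2025).

\bibitem{ACGLM} R.~M.~Aron, D.~Carando, T.~W.~Gamelin, S.~Lassalle, M.~Maestre, \emph{Cluster values of analytic functions on a Banach space}, Math. Ann.~353 (2012), pp.~293--303.

\bibitem{ACG} R.~M.~Aron, B.~J.~Cole, T.~W.~Gamelin, \emph{Spectra of algebras of analytic functions on a Banach space}, J. Reine Angew. Math.~415 (1991), pp.~51--93.

\bibitem{CGMS} D.~Carando, D.~Galicer, S.~Muro, P.~Sevilla-Peris, \emph{Cluster values for algebras of analytic functions}, arXiv:1705.05697.

\bibitem{JO} W.~B.~Johnson, S.~Ortega Castillo, \emph{The cluster value problem for Banach spaces}, Illinois J. Math.~58 (2014), pp.~405--412.

\bibitem{JO1} W.~B.~Johnson, S.~Ortega Castillo, \emph{The cluster value problem in spaces of continuous functions}, Proc. Amer. Math. Soc.~143 (2015), pp.~1559--1568.

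\bibitem{KWB} D.~Kunisky, A.~S.~Wein, A.~S.~Bandeira, \emph{Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio}, arXiv:1907.11636.

\bibitem{La} R.~Lata\l a, \emph{Estimates of moments and tails of Gaussian chaoses}, Ann. Probab.~34 (2006), pp.~2315--2331.

\bibitem{Le} M.~Ledoux, \emph{Isoperimetry and Gaussian analysis}, Lecture Notes in Math.~1648, Springer, 1996, pp.~165--294.

\bibitem{PWB} A.~Perry, A.~S.~Wein, A.~S.~Bandeira, \emph{Statistical limits of spiked tensor models}, arXiv:1612.07728.

\bibitem{IJS} I.~J.~Schark, \emph{Maximal ideals in an algebra of bounded analytic functions}, J. Math. Mech.~10 (1961), pp.~735--746.

\end{thebibliography}
\end{document}
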